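\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{colonequals}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\vnorm}[1]{\left\|#1\right\|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}

\title[Three Candidate Plurality is Stablest: A Short Proof]{A Short Proof that Three Candidate Plurality\\ is Stablest for Correlations at most $.11$ in Absolute Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
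We give a short proof of the three set Standard Simplex Conjecture of Isaksson-Mossel, with its equality case, in every dimension and for all correlations $0<\abs{\rho}\leq.11$.  This contains Heilman's 2023 theorem, whose range is $-.0234\leq\rho\leq.1082$.  Both that theorem and its 2026 extension to $[-1/2,2/5]$ rely on a variational reduction to the plane and on computer verification.  The present proof needs neither, and it treats both signs of $\rho$ at once.  It uses the classical rearrangement inequality on the circle, an inequality for a piecewise quadratic function, a Hermite expansion and the Cauchy-Schwarz inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{secintro}

Suppose the votes in an election are cast at random and then independently corrupted.  Among balanced voting methods in which no voter has much influence, which one is most likely to keep its winner?  For two candidates and many voters, Mossel, O'Donnell and Oleszkiewicz \cite{mossel10} showed that the answer is majority.  They deduced this from Borell's theorem \cite{borell85} that half spaces are the most noise stable sets of a given Gaussian measure.

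Khot, Kindler, Mossel and O'Donnell \cite{khot07}, in their study of the hardness of MAX-CUT and its relatives, conjectured that plurality plays the same role for more candidates.  Isaksson and Mossel \cite{isaksson12} showed that this Plurality is Stablest Conjecture is equivalent to a statement about partitions of Gaussian space, the Standard Simplex Conjecture.  For three candidates, the conjectured optimal partition consists of three $120$ degree sectors.

\subsection{Earlier Proofs for Three Sets}

Heilman \cite{heilman14} proved the three set conjecture for positive correlations that are small in terms of the dimension.  Heilman and Tarter \cite{heilman21} used the first and second variations of an optimal partition to reduce the problem to the plane, which removed the dependence on dimension.  This reduction was adapted to negative correlations in \cite{heilman22}.

Starting from the reduction, Heilman \cite{heilman23} proved the conjecture for $-.0234\leq\rho\leq.1082$.  His proof rearranges the sets on circles and then combines Bessel function estimates, a case analysis of arc lengths and several inequalities checked by computer.  The two signs of $\rho$ require different arguments.  In \cite{heilman26} he reached the range $-1/2\leq\rho\leq2/5$, which gives sharp Unique Games hardness for MAX-3-CUT.  That proof also begins with the variational reduction, and it ends with a numerical verification of two Hilbert-Schmidt bounds.

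Our purpose is to prove the theorem of \cite{heilman23} directly, by an argument that can be checked by hand.  The statement we obtain lies within the range of \cite{heilman26}, so our contribution is the proof.

\subsection{Some Notation}

We write $\langle\cdot,\cdot\rangle$ and $\vnorm{\cdot}$ for the Euclidean inner product and norm, $\gamma_{n}$ for the standard Gaussian measure on $\R^{n}$, and $x_{+}\colonequals\max(x,0)$.  The circle is $\T\colonequals\R/\Z$.  It carries the Haar probability measure $\sigma$ and the arc length distance $\dist$, which takes values in $[0,1/2]$.

A \textbf{partition} always consists of three disjoint measurable sets, possibly empty, that cover the space.  We fix a partition $D=(D_{1},D_{2},D_{3})$ of $\T$ into arcs of length $1/3$.  The corresponding partition of $\R^{2}$ into sectors of angle $2\pi/3$ with vertex at the origin is denoted $\Theta=(\Theta_{1},\Theta_{2},\Theta_{3})$.

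\begin{definition}[\textbf{Noise Stability}]
Let $-1<\rho<1$.  Let $X,G$ be independent standard Gaussian vectors in $\R^{n}$, and let $X'\colonequals\rho X+\sqrt{1-\rho^{2}}\,G$.  We call $X,X'$ \textbf{$\rho$-correlated}.  Let $T_{\rho}f(x)\colonequals\E f(\rho x+\sqrt{1-\rho^{2}}\,G)$.  The \textbf{noise stability} of a partition $\Omega=(\Omega_{1},\Omega_{2},\Omega_{3})$ of $\R^{n}$ is
$$\Stab_{\rho}(\Omega)\colonequals\sum_{i=1}^{3}\int_{\R^{n}}1_{\Omega_{i}}T_{\rho}1_{\Omega_{i}}\,\d\gamma_{n}
=\sum_{i=1}^{3}\P(X\in\Omega_{i},\,X'\in\Omega_{i}).$$
\end{definition}

Throughout, $R$ and $S$ are independent random variables, each distributed as the absolute value of a \emph{one-dimensional} standard Gaussian.  They have density $\sqrt{2/\pi}\,e^{-r^{2}/2}$ on $(0,\infty)$, and $\E R^{2m}=(2m-1)!!$ for all integers $m\geq1$.

\subsection{Main Result}

\begin{theorem}[\textbf{Standard Simplex Conjecture, $3$ Sets, $\abs{\rho}\leq.11$}]\label{thm1}
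Let $n\geq2$ and let $\Omega$ be a partition of $\R^{n}$.
\begin{itemize}
\item If $0<\rho\leq.11$ and $\gamma_{n}(\Omega_{i})=1/3$ for $i=1,2,3$, then $\Stab_{\rho}(\Omega)\leq\Stab_{\rho}(\Theta)$.
\item If $-.11\leq\rho<0$, then $\Stab_{\rho}(\Omega)\geq\Stab_{\rho}(\Theta)$, whatever the measures of the sets.
\end{itemize}
In both cases, equality holds if and only if $\Omega_{i}=\Theta_{i}\times\R^{n-2}$ for $i=1,2,3$, up to an orthogonal transformation and sets of measure zero.
\end{theorem}

By \cite[Theorem 1.10]{isaksson12}, the three candidate Plurality is Stablest Conjecture follows for the same correlations.  The applications to MAX-3-CUT and to Borda Count in \cite{heilman23} follow as explained there.

\subsection{Sketch of the Proof}

The first moments of the three sets sum to zero, so they lie in a plane.  Write $x=(z,y)$, with $z$ in this plane and $y$ orthogonal to it.  Fixing $\vnorm{z}$ and $y$ leaves a circle, which $\Omega$ divides into three parts.  Let $u\in\R^{3}$ record how far the measures of these parts are from $1/3$.

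Two such circles interact through a kernel $e^{t\cos2\pi(\theta-\theta')}$, where $t$ has the sign of $\rho$.  Two points in the same arc of $D$ are at distance at most $1/3$, so we may make the kernel constant beyond that distance without changing its value on $D$.  After subtracting this constant and dividing by $t$, the kernel is a positive mixture of the indicators $1_{\{\dist(\theta,\theta')\leq\delta\}}$, $\delta\leq1/3$, \emph{for either sign of $t$}.  For each indicator, rearrangement leaves an explicit piecewise quadratic function of the arc lengths.  The result is Lemma \ref{lemcircle}, which bounds the advantage over $D$ by a bilinear term in the two deviation vectors, minus a fixed multiple of their squared lengths.

After integrating over pairs of circles, it remains to show that one quadratic form is at most $1/9$ times a squared $L_{2}$ norm.  We expand in Hermite polynomials of $y$.  The terms of degree $\ell$ carry the factor $\rho^{\ell-1}$, so they are small when $\ell\geq2$.  The choice of plane controls $\ell=1$.  For $\ell=0$, the leading term is controlled by the measure constraint if $\rho>0$, and it has the favorable sign if $\rho<0$.  This expansion takes the place of the variational dimension reduction.  In particular, we never need the existence or regularity of an optimal partition.

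Several ingredients come from earlier work.  The decomposition of noise stability over pairs of spheres is due to Hwang, Neeman, Parekh, Thompson and Wright \cite{hwang23}.  Rearranging the three sets separately on circles, and then absorbing the circular means into the resulting deficit by a weighted Cauchy-Schwarz inequality, is the strategy of \cite{heilman23}.  Integrating a single estimate for pairs of circles to obtain one radial operator is the approach of \cite{heilman26}.  Passing to the span of the first moments is a familiar device, used for partitions by Khot and Naor \cite{khot09}, and combined with conditioning on the transverse variables in \cite[Section 9]{saha26}.  The simplifications here are the truncation leading to Lemma \ref{lemcircle}, and the use of that lemma on circles in $\R^{n}$ instead of $\R^{2}$.

\subsection{On Larger Correlations}

The number $.11$ comes from comparing the factor $\rho$ in degree $\ell=2$ with the constant $1/9$.  We chose the constants to keep the computations short.  The argument as written does not reach $\rho=-1/2$, so it does not recover the sharp hardness result of \cite{heilman26}.

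\section{Circular Rearrangement}\label{seccircle}

We use the following classical inequality for two subsets of the circle.  See \cite[Theorem 2]{baernstein76}, and also \cite{friedberg76,baernstein89}.

\begin{theorem}[\textbf{Riesz Rearrangement on the Circle}]\label{thmriesz}
Let $K\colon[0,1/2]\to[0,\infty)$ be nonincreasing.  Let $E_{1},E_{2}\subseteq\T$ be measurable, and let $E_{j}^{*}$ be the arc centered at $0$ with $\sigma(E_{j}^{*})=\sigma(E_{j})$.  Then
$$\int_{E_{1}}\int_{E_{2}}K(\dist(\theta,\theta'))\,\d\theta'\d\theta\leq\int_{E_{1}^{*}}\int_{E_{2}^{*}}K(\dist(\theta,\theta'))\,\d\theta'\d\theta.$$
\end{theorem}

In this section $A$ and $B$ are partitions of $\T$, and $u,v\in\R^{3}$ are given by
$$u_{i}\colonequals\sigma(A_{i})-1/3,\qquad v_{i}\colonequals\sigma(B_{i})-1/3.$$
For $0\leq\delta\leq1/3$ and $t\in\R$, define
$$P_{\delta}(A,B)\colonequals\sum_{i=1}^{3}\int_{A_{i}}\int_{B_{i}}1_{\{\dist(\theta,\theta')\leq\delta\}}\,\d\theta'\d\theta,
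\qquad
\Lambda_{t}(A,B)\colonequals\sum_{i=1}^{3}\int_{A_{i}}\int_{B_{i}}e^{t\cos2\pi(\theta-\theta')}\,\d\theta'\d\theta.$$

\begin{lemma}[\textbf{Indicator Kernels}]\label{lemstep}
For all $0\leq\delta\leq1/3$,
$$P_{\delta}(A,B)-P_{\delta}(D,D)\leq6\delta^{2}\vnorm{\frac{u+v}{2}}^{2}-4\delta(1-\delta)\vnorm{\frac{u-v}{2}}^{2}.$$
\end{lemma}

\begin{proof}
Let $F$ be the even $C^{1}$ function on $[-1,1]$ given for $0\leq x\leq1$ by
\begin{equation}\label{fdef}
\begin{aligned}
F(x)&\colonequals x^{2}-(x-\delta)_{+}^{2}+(x-1+\delta)_{+}^{2}\\
&=2\delta x-\delta^{2}+(\delta-x)_{+}^{2}+(\delta-(1-x))_{+}^{2}.
\end{aligned}
\end{equation}
Then $F''(x)=2\cdot1_{\{\dist(x,0)\leq\delta\}}$ except at finitely many points.  Integrating twice, for any $a,b\in[0,1]$,
$$\int_{-a/2}^{a/2}\int_{-b/2}^{b/2}1_{\{\dist(\theta,\theta')\leq\delta\}}\,\d\theta'\d\theta=F\Big(\frac{a+b}{2}\Big)-F\Big(\frac{a-b}{2}\Big).$$
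In particular $P_{\delta}(D,D)=3F(1/3)=2\delta-3\delta^{2}$.  Put $w\colonequals(u+v)/2$ and $q_{i}\colonequals\abs{u_{i}-v_{i}}/2$.  Theorem \ref{thmriesz}, applied to each pair $A_{i},B_{i}$, gives
\begin{equation}\label{two1}
P_{\delta}(A,B)\leq\sum_{i=1}^{3}F(1/3+w_{i})-\sum_{i=1}^{3}F(q_{i}).
\end{equation}

Since $q_{i}\leq1/2$, we have $(q_{i}-\delta)_{+}\leq(1-2\delta)q_{i}$.  So, by the first line of \eqref{fdef},
\begin{equation}\label{two2}
F(q_{i})\geq q_{i}^{2}-(1-2\delta)^{2}q_{i}^{2}=4\delta(1-\delta)q_{i}^{2}.
\end{equation}
Since $3\delta\leq1$, we have $(\delta-x)_{+}\leq3\delta(1/3-x)_{+}$ for all $x\geq0$.  So, by the second line of \eqref{fdef} and $\sum_{i}w_{i}=0$,
\begin{equation}\label{two3}
\sum_{i=1}^{3}F(1/3+w_{i})-P_{\delta}(D,D)\leq9\delta^{2}M,\qquad M\colonequals\sum_{i=1}^{3}\Big((-w_{i})_{+}^{2}+(w_{i}-1/3)_{+}^{2}\Big).
\end{equation}

By \eqref{two1}, \eqref{two2} and \eqref{two3}, it suffices to show that $M\leq\frac{2}{3}\vnorm{w}^{2}$.  We may assume $w\neq0$.  The entries of $w$ sum to zero and are at least $-1/3$.  If exactly one entry $-\alpha$ is negative, then the other two have sum $\alpha\leq1/3$, so $M=\alpha^{2}$ and $\vnorm{w}^{2}\geq\alpha^{2}+\alpha^{2}/2$.  If two entries $-\alpha,-\beta$ are negative, then the third is $\alpha+\beta$, and $(\alpha+\beta-1/3)_{+}\leq\min(\alpha,\beta)$.  Hence $M\leq\alpha^{2}+\beta^{2}+\alpha\beta=\frac{1}{2}\vnorm{w}^{2}$.
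\end{proof}

We now integrate Lemma \ref{lemstep} in $\delta$.  Define
\begin{equation}\label{jdef}
J(t)\colonequals\int_{0}^{1/3}12\delta\,e^{t\cos2\pi\delta}\,\d\delta+\frac{1}{9}e^{t/2}+\frac{2}{9}e^{-t/2},\qquad\forall\,t\in\R.
\end{equation}

\begin{lemma}[\textbf{Exponential Kernels}]\label{lemcircle}
For every real $t\neq0$,
$$\frac{\Lambda_{t}(A,B)-\Lambda_{t}(D,D)}{t}\leq\frac{J(t)}{t}\langle u,v\rangle-\frac{\vnorm{u}^{2}+\vnorm{v}^{2}}{18}.$$
If equality holds, then $\dist(\theta,\theta')\leq1/3$ for almost every $(\theta,\theta')\in\bigcup_{i}A_{i}\times B_{i}$.
\end{lemma}

\begin{proof}
Let $\omega(\delta)\colonequals2\pi\sin(2\pi\delta)e^{t\cos2\pi\delta}$.  Then $\omega>0$ on $(0,1/2)$, and $t\omega(\delta)=-\frac{\d}{\d\delta}e^{t\cos2\pi\delta}$.  Thus, for all $0\leq a\leq1/2$,
\begin{equation}\label{two4}
\frac{e^{t\cos2\pi a}-e^{-t/2}}{t}=\int_{a}^{1/3}\omega(\delta)\,\d\delta\leq\int_{0}^{1/3}1_{\{a\leq\delta\}}\,\omega(\delta)\,\d\delta.
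\end{equation}
This is an equality if $a\leq1/3$.  If $a>1/3$, then the left side is negative and the right side is zero.  Set $a=\dist(\theta,\theta')$ and integrate over $\bigcup_{i}A_{i}\times B_{i}$, a set of measure $1/3+\langle u,v\rangle$.  Do the same over $\bigcup_{i}D_{i}\times D_{i}$, where \eqref{two4} is an equality, and subtract.  We get
\begin{equation}\label{two5}
\frac{\Lambda_{t}(A,B)-\Lambda_{t}(D,D)}{t}\leq\frac{e^{-t/2}}{t}\langle u,v\rangle+\int_{0}^{1/3}\big(P_{\delta}(A,B)-P_{\delta}(D,D)\big)\omega(\delta)\,\d\delta.
\end{equation}

Let $c(\delta)\colonequals\frac{1}{9}1_{\{\delta\geq1/6\}}$.  The concave function $2\delta-5\delta^{2}$ takes the values $0,\frac{7}{36},\frac{1}{9}$ at $\delta=0,\frac16,\frac13$, so it is at least $c(\delta)$ on $[0,1/3]$.  That is, $4\delta(1-\delta)\geq6\delta^{2}+2c(\delta)$.  Lemma \ref{lemstep} therefore gives
\begin{equation}\label{two6}
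P_{\delta}(A,B)-P_{\delta}(D,D)\leq\big(6\delta^{2}+c(\delta)\big)\langle u,v\rangle-c(\delta)\frac{\vnorm{u}^{2}+\vnorm{v}^{2}}{2}.
\end{equation}
Finally, integrating by parts in the first line,
\begin{align*}
t\int_{0}^{1/3}6\delta^{2}\omega(\delta)\,\d\delta&=\int_{0}^{1/3}12\delta\,e^{t\cos2\pi\delta}\,\d\delta-\frac{2}{3}e^{-t/2},\\
\int_{0}^{1/3}c(\delta)\omega(\delta)\,\d\delta&=\frac{e^{t/2}-e^{-t/2}}{9t}\geq\frac{1}{9}.
\end{align*}
Substituting \eqref{two6} into \eqref{two5} now proves the inequality.  Equality forces equality in \eqref{two5}, hence in \eqref{two4} almost everywhere on $\bigcup_{i}A_{i}\times B_{i}$.
\end{proof}

\section{A Radial Bound}\label{secradial}

The next lemma controls the term of Lemma \ref{lemcircle} that contains $J$.  In our application, $\ell$ will be the degree of a Hermite polynomial.

\begin{lemma}\label{lemradial}
Let $0<\abs{\rho}\leq.11$, let $\ell\geq0$ be an integer, and let $V\colon(0,\infty)\to\R$ be measurable with $\E V(R)^{2}<\infty$.  If $\ell=1$, or if $\ell=0$ and $\rho>0$, assume also that
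\begin{equation}\label{three0}
\E\big[e^{\rho^{2}R^{2}/2}V(R)\big]=0.
\end{equation}
Then
$$\rho^{\ell-1}\,\E\big[J(\rho RS)V(R)V(S)\big]\leq.1111\cdot\E V(R)^{2}.$$
\end{lemma}

\begin{proof}
We may assume $\E V(R)^{2}=1$.  The weights in \eqref{jdef} have total mass $\frac23+\frac19+\frac29=1$, so $J(t)=\E e^{t\xi}$ for a random variable $\xi$ with $\abs{\xi}\leq1$.  Integration by parts gives
$$\E\xi=\frac{\sqrt{3}}{\pi}-\frac{9}{2\pi^{2}}-\frac{1}{18}=.0398\ldots,\qquad
\E\xi^{2}=\frac{5}{12}-\frac{\sqrt{3}}{4\pi}-\frac{9}{16\pi^{2}}=.2218\ldots.$$
Hence $\abs{\E\xi}\leq1/25$, and $\abs{\E\xi^{m}}\leq2/9$ for all $m\geq2$.  Expanding $J$ in its power series,
$$\E\big[J(\rho RS)V(R)V(S)\big]=(\E V(R))^{2}+\rho\eta,\qquad
\eta\colonequals\sum_{m=1}^{\infty}\frac{\rho^{m-1}\E\xi^{m}}{m!}\big(\E[R^{m}V(R)]\big)^{2}.$$
The Cauchy-Schwarz inequality gives $(\E[R^{m}\abs{V(R)}])^{2}\leq(2m-1)!!$, and the ratio of consecutive terms of the sequence $(2m-1)!!/m!$ is less than $2$.  This justifies the expansion.  Since $\abs{\rho}\leq1/9$, it also shows that
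$$\abs{\eta}\leq\frac{1}{25}+\frac{2}{9}\cdot\frac{3\abs{\rho}/2}{1-2\abs{\rho}}\leq\frac{1}{25}+\frac{1}{21}<.09.$$
The quantity to be bounded is therefore at most
\begin{equation}\label{three1}
\rho^{\ell-1}(\E V(R))^{2}+.09\abs{\rho}^{\ell}.
\end{equation}

If $\ell\geq2$, then \eqref{three1} is at most $.11+.09(.11)^{2}=.111089$.  If $\ell=0$ and $\rho<0$, it is at most $.09$.  In the remaining cases \eqref{three0} holds, so $\E V(R)=\E[(1-e^{\rho^{2}R^{2}/2})V(R)]$.  By Cauchy-Schwarz and $0\leq e^{x}-1\leq xe^{x}$ for $x\geq0$,
$$(\E V(R))^{2}\leq\frac{\rho^{4}}{4}\E\big[R^{4}e^{\rho^{2}R^{2}}\big]=\frac{3\rho^{4}}{4(1-2\rho^{2})^{5/2}}\leq\rho^{4}.$$
So \eqref{three1} is at most $\abs{\rho}^{3}+.09<.092$.
\end{proof}

\section{Proof of Main Theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{thm1}]
The two inequalities both say that
$$\Delta\colonequals\frac{2}{\pi(1-\rho^{2})}\cdot\frac{\Stab_{\rho}(\Omega)-\Stab_{\rho}(\Theta)}{\rho}\leq0.$$
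After a change on a null set, we may assume that the sets $\Omega_{i}$ are Borel.

\textbf{Step 1.}  We choose coordinates.  The three vectors $\int_{\Omega_{i}}x\,\d\gamma_{n}$ sum to zero.  After a rotation, they lie in $\R^{2}\times\{0\}$.  Writing $x=(z,y)\in\R^{2}\times\R^{n-2}$, we then have
\begin{equation}\label{four1}
\int_{\Omega_{i}}y\,\d\gamma_{n}=0,\qquad i=1,2,3.
\end{equation}
(If $n=2$, the variable $y$ is absent.)  We use the scaled polar coordinates
$$z(r,\theta)\colonequals\sqrt{1-\rho^{2}}\;r\,(\cos2\pi\theta,\sin2\pi\theta),\qquad r>0,\ \theta\in\T.$$
In these coordinates, $\gamma_{2}$ has density
\begin{equation}\label{four2}
(1-\rho^{2})\,r\,e^{-r^{2}/2}\,e^{\rho^{2}r^{2}/2},
\end{equation}
and a $\rho$-correlated pair $z(r,\theta),z(s,\theta')$ in $\R^{2}$ has joint density
\begin{equation}\label{four3}
(1-\rho^{2})\,rs\,e^{-(r^{2}+s^{2})/2}\,e^{\rho rs\cos2\pi(\theta-\theta')}.
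\end{equation}
Define a partition $A(r,y)$ of $\T$ and a vector $U(r,y)\in\R^{3}$ by
$$A_{i}(r,y)\colonequals\{\theta\in\T\colon(z(r,\theta),y)\in\Omega_{i}\},\qquad
U_{i}(r,y)\colonequals r\big(\sigma(A_{i}(r,y))-1/3\big).$$

\textbf{Step 2.}  We integrate the circle inequality.  Let $Y,Y'$ be $\rho$-correlated in $\R^{n-2}$ and independent of $(R,S)$.  By \eqref{four3},
\begin{align*}
\Stab_{\rho}(\Omega)&=\frac{\pi}{2}(1-\rho^{2})\,\E\big[RS\,\Lambda_{\rho RS}\big(A(R,Y),A(S,Y')\big)\big],\\
\Stab_{\rho}(\Theta)&=\frac{\pi}{2}(1-\rho^{2})\,\E\big[RS\,\Lambda_{\rho RS}(D,D)\big].
\end{align*}
Apply Lemma \ref{lemcircle} to $A(R,Y)$ and $A(S,Y')$ with $t=\rho RS$, multiply by $R^{2}S^{2}$, and take expected values.  All terms are integrable, since $\Lambda_{t}$ and $J(t)$ lie in $[0,e^{\abs{t}}]$.  The last term becomes $\frac{1}{18}\E[S^{2}\vnorm{U(R,Y)}^{2}+R^{2}\vnorm{U(S,Y')}^{2}]$.  By independence and $\E R^{2}=\E S^{2}=1$, we obtain
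\begin{equation}\label{four4}
\Delta\leq\frac{1}{\rho}\,\E\big[J(\rho RS)\langle U(R,Y),U(S,Y')\rangle\big]-\frac{1}{9}\,\E\vnorm{U(R,Y)}^{2}.
\end{equation}

\textbf{Step 3.}  We expand in $y$.  Let $(H_{k})$ be the orthonormal basis of Hermite polynomials of $L_{2}(\gamma_{n-2})$, and let $\abs{k}$ be the degree of $H_{k}$.  The basis element of degree zero is $1$, those of degree one are the coordinates of $y$, and $\E[H_{k}(Y)H_{k'}(Y')]=\rho^{\abs{k}}1_{\{k=k'\}}$ \cite[Section 11.2]{odonnell14}.  Put $V_{i,k}(r)\colonequals\E[U_{i}(r,Y)H_{k}(Y)]$.  Then \eqref{four4} reads
\begin{equation}\label{four5}
\Delta\leq\sum_{i=1}^{3}\sum_{k}\Big(\rho^{\abs{k}-1}\,\E\big[J(\rho RS)V_{i,k}(R)V_{i,k}(S)\big]-\frac{1}{9}\,\E V_{i,k}(R)^{2}\Big).
\end{equation}
Here the sum and the expected value can be exchanged because $\sum_{k}V_{i,k}(r)^{2}\leq r^{2}$.

By \eqref{four2},
$$(1-\rho^{2})\sqrt{\frac{\pi}{2}}\;\E\big[e^{\rho^{2}R^{2}/2}V_{i,k}(R)\big]=\int_{\R^{n}}\big(1_{\Omega_{i}}(z,y)-1/3\big)H_{k}(y)\,\d\gamma_{n}.$$
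If $\abs{k}=1$, the right side vanishes by \eqref{four1}.  If $\abs{k}=0$ and $\rho>0$, it vanishes because $\gamma_{n}(\Omega_{i})=1/3$.  So Lemma \ref{lemradial} applies to every term of \eqref{four5}, with $\ell=\abs{k}$, and
\begin{equation}\label{four6}
\Delta\leq\Big(.1111-\frac{1}{9}\Big)\E\vnorm{U(R,Y)}^{2}\leq0.
\end{equation}
This proves both inequalities.

\textbf{Step 4.}  We identify the equality case.  Orthogonal images of $(\Theta_{i}\times\R^{n-2})_{i=1}^{3}$ clearly give equality.  Conversely, suppose $\Delta=0$.  Then \eqref{four4} is an equality, so Lemma \ref{lemcircle} is almost surely an equality in Step 2.  The law of $(R,Y,S,Y')$ has a positive density.  Hence, for each $i$, almost every pair of points of $\Omega_{i}$ has angular coordinates at distance at most $1/3$.

Let $\mu_{i}$ be the image of $1_{\Omega_{i}}\gamma_{n}$ under the angular coordinate $\theta$, and let $K_{i}\subseteq\T$ be the support of $\mu_{i}$.  We have just shown that $K_{i}$ has diameter at most $1/3$.  Since $\mu_{1}+\mu_{2}+\mu_{3}=\sigma$, the sets $K_{i}$ cover $\T$ and the measures $\mu_{i}$ have no atoms.

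We claim that $K_{i}$ lies in an arc of length $1/3$.  We may assume $0\in K_{i}$, and view $K_{i}$ as a subset of $[-1/3,1/3]$.  Two of its points then differ by at most $1/3$, unless they are $-1/3$ and $1/3$.  In that case every other point of $K_{i}$ is within $1/3$ of both, so $K_{i}=\{-1/3,0,1/3\}$, which is impossible as $\mu_{i}$ has no atoms.  The claim follows.

Three arcs of length $1/3$ that cover $\T$ have disjoint interiors.  Up to a null set, $\Omega_{i}$ is contained in the product of $\R^{n-2}$ and the sector over the $i^{th}$ arc.  Since the sets $\Omega_{i}$ cover $\R^{n}$, these containments are equalities up to null sets.
\end{proof}

\begin{remark}
Inequality \eqref{four6} also gives a penalty term of the kind found in \cite{heilman23} for $n=2$, with a different weight and constant, in every dimension.  Under the assumptions of Theorem \ref{thm1}, and in the coordinates of Step 1,
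$$\abs{\Stab_{\rho}(\Omega)-\Stab_{\rho}(\Theta)}\geq10^{-5}\abs{\rho}\;\E\Big[R^{2}\sum_{i=1}^{3}\big(\sigma(A_{i}(R,Y))-1/3\big)^{2}\Big].$$
When $n=2$, only $\ell=0$ occurs in Lemma \ref{lemradial}, so $.1111$ can be replaced by $.092$, and $10^{-5}$ by $1/40$.
\end{remark}

\end{document}
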